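\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\def\theequation{\arabic{section}.\arabic{equation}}

\title{Inhomogeneous and propagating scalar fields in generalized McVittie geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known Horndeski sources of the generalized McVittie geometry are homogeneous scalar fields that do not propagate. We study scalars that are homogeneous only asymptotically. In vacuo, for the full Horndeski and beyond-Horndeski classes and their disformal images, we prove that the scalar kinetic term vanishes on the cosmological background unless the geometry is Schwarzschild--de Sitter or the tensor sector is degenerate. In viable Horndeski gravity, a varying gravitational coupling forces the scalar to be homogeneous, whereas a constant coupling allows a second, inhomogeneous, family of sources that was believed not to exist. The vacuum obstruction is removed by an arbitrarily small amount of infalling dust. Under one inequality on the mass and the Hubble rate, and over any finite time interval, the geometry is then an exact solution of a suitable Horndeski theory whose scalar propagates with no ghost or gradient instability.
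\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A mass placed in a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe is most simply described by the McVittie metric~\cite{McVittie,KKM}. Letting the mass depend on time gives the generalized McVittie family~\cite{FJ,CG}, which includes the non-rotating Thakurta metric~\cite{Thakurta} and remains in use as a model of cosmological black holes~\cite{YC}. These geometries are postulated, so one needs to know which field theories can produce them.

Abdalla {\em et al.}~\cite{Abdalla} showed that the only $k$-essence source of the McVittie metric is the cuscuton, a scalar that does not propagate~\cite{cuscuton}. Afshordi, Fontanini, and Guariento~\cite{AFG} obtained a varying mass by adding a braiding term. Miranda, Vernieri, Capozziello, and Faraoni~\cite{MVCF} treated the whole viable Horndeski class,
\be\label{viable}
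{\cal L}=G_2(\phi,X)-G_3(\phi,X)\Box\phi+G_4(\phi)R\,,\qquad X=-\tfrac12\nabla^\mu\phi\nabla_\mu\phi\,.
\ee
They found that the theories admitting these solutions with $\phi=\phi(t)$ are extended cuscutons~\cite{ITK}, and they classified the solutions with a comoving fluid. Both Ref.~\cite{AFG} and Ref.~\cite{MVCF} argue that the scalar has to be homogeneous. Dynamical black holes have also been constructed with two scalars~\cite{NOF} and, outside the McVittie family, in degenerate higher-order (DHOST) theories~\cite{BCL}. To our knowledge, Ref.~\cite{MVCF} is still the most general classification of single-field sources of the generalized McVittie geometry.

It is therefore not known whether the cuscuton is imposed by the geometry, or only by the restriction to Eq.~\eqref{viable}, to homogeneous scalars, and to comoving matter. We remove these restrictions in turn. Assuming only that $\phi$ has a timelike gradient and approaches a homogeneous field smoothly in $1/r$, we obtain three results.
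\begin{itemize}
\item In vacuo, no Horndeski or beyond-Horndeski theory with non-degenerate tensor modes admits a generalized McVittie solution whose scalar has a non-zero kinetic term on the FLRW background. The only exception is Schwarzschild--de Sitter. The same holds for all disformally related theories.
\item In the class~\eqref{viable}, homogeneity follows from the field equations if $G_{4,\phi}\neq0$. If $G_4$ is constant and the mass varies, there is generically exactly one more source near infinity, and it is inhomogeneous.
\item With infalling dust, there are theories in the class~\eqref{viable} that admit McVittie and generalized McVittie solutions with a propagating scalar, free of ghost and gradient instabilities.
\end{itemize}

We use the signature ${-}{+}{+}{+}$ and units in which general relativity has $G_4=1/2$. Round brackets denote symmetrization and TF the trace-free part. The surfaces of constant $T\equiv\phi$ have lapse $\alpha=1/\sqrt{2X}$, unit normal $u_\mu=-\alpha\nabla_\mu\phi$, metric $h_{ij}$, extrinsic curvature $K_{ij}$, and shear $\sigma_{ij}=K_{ij}^\TF$. The most general action that we consider is
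\begin{align}\label{action}
\int dT\,d^3x\,\alpha\sqrt{\hat h}\,\Big[&A_2+A_3\hat K+A_4\big(\hat K^2-\hat K^i_j\hat K^j_i\big)+B_4\cR\nonumber\\
&+A_5\big(\hat K^3-3\hat K\hat K^i_j\hat K^j_i+2\hat K^i_j\hat K^j_l\hat K^l_i\big)
+B_5\big(\cR^i_j-\tfrac12\cR\delta^i_j\big)\hat K^j_i\Big]\,.
\end{align}
Here $\hat h_{ij}=e^{2c}h_{ij}$ has Ricci tensor $\cR_{ij}$, while $\hat K^i_j=K^i_j+u(c)\delta^i_j$, with $u(c)\equiv u^\mu\nabla_\mu c$. The $A_i$, $B_i$, and $c$ are arbitrary functions of $(T,\alpha)$. For $c=0$ this is the beyond-Horndeski action~\cite{GLPV,ITK}, which contains Horndeski gravity~\cite{Horndeski} with any $G_4(\phi,X)$ and $G_5(\phi,X)$. An invertible disformal transformation rescales $h_{ij}$ and redefines the lapse, so it preserves the form~\eqref{action}. The DHOST theories of class Ia related to Horndeski gravity in this way~\cite{DHOST} are thus included.

Section~\ref{sec:2} collects the geometry that we need. The vacuum obstruction is proved in Sec.~\ref{sec:3}. Section~\ref{sec:4} classifies the sources in the viable class, and Sec.~\ref{sec:5} constructs the solutions with dust. The scope of the results is discussed in Sec.~\ref{sec:6}.

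\section{Generalized McVittie geometry with an inhomogeneous scalar}\label{sec:2}

The line element is
\be\label{metric}
ds^2=-N^2dt^2+B^2\delta_{ij}dx^idx^j\,,\qquad N=\frac{1-\mu}{1+\mu}\,,\qquad B=a(1+\mu)^2\,,\qquad \mu=\frac{m}{2ar}\,,
\ee
where $r=|x|$ and $a(t)$, $m(t)$ are smooth and positive. We work in a region $\cD=\{t\in I,\ r>r_0\}$ on whose closure $\mu<1$. Let
\be
H=\frac{\dot a}{a}\,,\qquad W=\frac{\dot m}{m}\,,\qquad S=H-W\,,\qquad \kappa=\frac{\dot B}{NB}=S+\frac WN\,,
\ee
where an overdot is $\partial_t$ at fixed $x^i$. Note that $\dot N=S(1-N^2)/2$. In terms of the unit vectors $n=N^{-1}\partial_t$ and $s=B^{-1}\partial_r$, the Einstein tensor is~\cite{CG,AFG}
\be\label{Einstein}
G_{\mu\nu}=(E-3\kappa^2)g_{\mu\nu}+E\,n_\mu n_\nu+2q\,n_{(\mu}s_{\nu)}\,,\qquad
E=-\frac{2\dot\kappa}{N}\,,\qquad q=2s(\kappa)=-\frac{2W s(N)}{N^2}\,.
\ee

Set $\epsilon=1/r$. We write $O_j$ for $\epsilon^j$ times a function of time, $\epsilon$, and the angles that is smooth up to $\epsilon=0$. For tensors this refers to Cartesian components. Time derivatives preserve $O_j$, and $\partial_i$ maps $O_j$ to $O_{j+1}$.

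Our standing assumptions are the following. The gradient of $\phi$ is timelike, and $\phi=\bar\phi(t)+O_1$ with $\dot{\bar\phi}\neq0$. The coupling functions are smooth near all the values taken by $(\phi,X)$, including their limits at infinity. No symmetry is imposed on $\phi$. Since our classes of theories are invariant under relabelling of the scalar, we set
\be\label{asym}
\phi=t+\phi_1\epsilon+O_2\,,\qquad\text{so that}\qquad \alpha=N/\dot\phi+O_4\,.
\ee
The coefficient $\phi_1$ may depend on time and on the angles.

A surface $\phi=T$ is locally a graph $t=f(T,x)$, with $f=T+O_1$ near infinity. Denote by subscripts on $f$ the spatial derivatives at fixed $T$, and by subscripts on $\psi\equiv\ln(N/B)$ those at fixed $t$. Then $h_{ij}=B^2\delta_{ij}-N^2f_if_j$. Projecting $\nabla_\mu\nabla_\nu(t-f)$ on the tangent vectors $\partial_i+f_i\partial_t$ gives the exact expression
\be\label{K}
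K_{ij}=\Lambda\left[f_{ij}+2f_{(i}\psi_{j)}+\big(\dot\psi-e^{2\psi}f_l\psi_l\big)f_if_j+\left(\frac\kappa N+\frac{f_l\partial_lB}{B^3}\right)h_{ij}\right],
\ee
where $\Lambda=(N^{-2}-B^{-2}f_lf_l)^{-1/2}=N+O_4$. In particular,
\be\label{Kasym}
K=3\kappa+a^{-2}f_{ll}+O_4\,,\qquad \sigma^i_j=a^{-2}f_{ij}^\TF+O_4\,.
\ee

\section{Generalized McVittie solutions of Horndeski gravity and beyond}\label{sec:3}

Let $k=\hat K/3$ and $\ell(T,\alpha,k)=A_2+3A_3k+6A_4k^2+6A_5k^3$, and define
\be\label{GFD}
\cG=-\frac{\ell_{,kk}}6\,,\qquad \cF=2B_4+B_{5,T}\,,\qquad
\Delta=(\alpha\ell)_{,\alpha\alpha}-\frac{\alpha\,\ell_{,\alpha k}^2}{\ell_{,kk}}\,.
\ee
The asymptotic FLRW universe has $\alpha=1$ and $k=\partial_T\ln\hat a$, where $\hat a=a(T)e^{c(T,1)}$. On this background $\cG$ and $\cF$ are the kinetic and gradient coefficients of the tensor modes. The kinetic coefficient of the scalar mode is proportional to $\Delta$, which vanishes identically for extended cuscutons (see Eqs.~(13), (42), and (62) of Ref.~\cite{ITK}).

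Throughout this section we suppose that the metric~\eqref{metric} solves the vacuum equations of the action~\eqref{action} at large $r$, and that {\em $\cG$, $\cF$, and $\Delta$ are non-zero on the FLRW background for $t\in I$}. We will show that $H$ and $m$ are then constant. The expansion is of the long-wavelength type familiar from Ref.~\cite{SB}.

\subsection{Constraints at large radii}

We may vary $\alpha$, the shift, and $\hat h_{ij}$ as independent variables. The square bracket in Eq.~\eqref{action} equals
\be
\ell+\tfrac12\cG\,\mathrm{tr}\,\sigma^2+2A_5\,\mathrm{tr}\,\sigma^3+B_4\cR+B_5\big(\cR^i_j-\tfrac12\cR\delta^i_j\big)\hat K^j_i\,.
\ee
We have $\hat h_{ij}=e^{2\zeta}\delta_{ij}+O_4$ with $\zeta=\ln B+c$. Hence $\sigma^i_j$ and $\cR^i_j$ are $O_3$, and $\cR=-4\hat a^{-2}\partial_l\partial_l\zeta+O_4$, with derivatives at fixed $T$. Using Eq.~\eqref{Kasym} and the three-dimensional Bianchi identity, the lapse and shift equations become
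\begin{align}
{\cal E}\equiv(\alpha\ell)_{,\alpha}-k\ell_{,k}&=O_0\cdot\cR+O_6\,,\label{ham}\\
\partial_i\,\ell_{,k}&=-2\cG a^{-2}f_{ill}+O_5\,.\label{mom}
\end{align}
In general $f_{ll}$ and $\cR$ are $O_j$ with $j=3$. If $\phi_1$ does not depend on the angles, neither do the $1/r$ terms of $f$ and $\zeta$. These terms are then harmonic, and we can take $j=4$.

Integrating Eq.~\eqref{mom} inward from infinity, we see that both $\cal E$ and $\ell_{,k}$ differ from their FLRW values by $O_j$. On the other hand,
\be
\det\frac{\partial({\cal E},\ell_{,k})}{\partial(\alpha,k)}=\ell_{,kk}\,\Delta=-6\,\cG\Delta\neq0\,.
\ee
By the inverse function theorem, $\alpha=1+O_j$ and $k=\partial_T\ln\hat a+O_j$. It follows that $c=c(T,1)+O_j$, and so $K=3H(T)+O_j$. Equations~\eqref{asym} and~\eqref{Kasym} now give
\be\label{key}
\dot\phi=N+O_j\,,\qquad \kappa=H(\phi)+O_j\,.
\ee
The couplings no longer appear in these relations. Their terms of order $\epsilon$ are
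\be\label{first}
\dot\phi_1=-\frac ma\,,\qquad \dot H\phi_1=\frac{Wm}{a}\,.
\ee
If $\dot H\equiv0$ on $I$, then $W\equiv0$, as claimed.

Suppose instead that $\dot H\neq0$ on a subinterval. There $\phi_1$ is independent of the angles, so Eq.~\eqref{key} holds with $j=4$. By Eq.~\eqref{first}, $W$ cannot vanish identically, and we shrink the subinterval so that $W\neq0$. Define a function $F$ by $\dot H=F(H)$. Differentiating the second of Eqs.~\eqref{key} and using the first, we get $\dot\kappa/N=F(\kappa)+O_4$. With $y=1/N$ this reads
\be
\dot S\,y+\dot W y^2+\tfrac12WS\,(y-y^3)=F\big(H+W(y-1)\big)+O\big((y-1)^4\big)\,.
\ee
Set $z=\dot S/W$ and $w=\dot W/W$. Comparing the first four Taylor coefficients at $y=1$ yields
\be
F=W(z+w)\,,\qquad F'=z+2w-S\,,\qquad F''=\frac{2w-3S}{W}\,,\qquad F'''=-\frac{3S}{W^2}\,,
\ee
where $F$ and its derivatives are evaluated at $H(t)$. The chain rule $dF^{(i)}/dt=F^{(i+1)}\dot H$, for $i=2,1,0$, gives in turn
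\begin{align}
2\dot w&=2w^2-6Sw+3z(W-S)\,,\label{wdot}\\
\dot z&=2z(w-W)+3Sw\,,\label{zdot}\\
\dot z+\dot w&=(z+w)(z+w-S)\,.
\end{align}
Eliminating $\dot z$ and $\dot w$ from the last equation, we obtain the algebraic constraint
\be\label{alg}
2Sw-z(2z+S+W)=0\,.
\ee
Either $S$ is non-zero on a smaller interval, or it vanishes identically. We exclude both cases.

\subsection{Case 1: $\dot H\neq0$ and $W\neq H$}

Where $S\neq0$ we have $z\neq0$, because otherwise Eq.~\eqref{alg} would give $w=0$ and $\dot H=0$. Let $\lambda=z/S$ and $\nu=w/z$. Equation~\eqref{alg} becomes $W=S(2\nu-2\lambda-1)$. Its time derivative, computed with Eqs.~\eqref{wdot} and~\eqref{zdot}, is
\be
0=zW(w-z)+2S\dot w-(4z+S+W)\dot z=zS^2(\nu+1)\big(2\nu-6\lambda^2-9\lambda-6\big)\,.
\ee
Since $\nu+1=\dot H/\dot S\neq0$, we must have
\be\label{nu}
\nu=3\lambda^2+\tfrac92\lambda+3\,.
\ee
Equations~\eqref{wdot} and~\eqref{zdot} also give
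\begin{align}
\dot\lambda&=S\lambda\,(2\lambda^2+5\lambda+2-\nu)=-S\lambda\big(\lambda^2-\tfrac12\lambda+1\big)\,,\label{ldot}\\
\dot\nu&=S\big[(1-\lambda)\nu^2-(4\lambda+2)\nu-3\lambda-3\big]\,.
\end{align}
Now Eq.~\eqref{nu} requires $\dot\nu=(6\lambda+\frac92)\dot\lambda$. After division by $S$, the left-hand side is a polynomial in $\lambda$ of degree five, with leading term $-9\lambda^5$, while the right-hand side has degree four. Thus $\lambda$ takes only finitely many values and is constant. But the right-hand side of Eq.~\eqref{ldot} does not vanish for any real $\lambda\neq0$. This case is impossible.

\subsection{Case 2: $\dot H\neq0$ and $W=H$}

Here $z=0$, $w\neq0$, and $\dot w=w^2$. After a common shift of $t$ and $\phi$,
\be
H=W=p/t\,,\qquad p=\text{const}\neq0\,.
\ee
This is the Thakurta metric with a power-law scale factor, and $\mu\propto1/r$ is independent of time. Equations~\eqref{key} are solved by $\phi=Nt+O_4$, so we need the trace-free field equation as well.

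Vary the metric by $\delta\hat h_{ij}=\hat h_{il}\theta^l_j$, with $\theta^i_i=0$. Then
\[
\delta\hat K^i_j=\frac1{2\alpha}(\partial_T-\pounds)\theta^i_j+[\hat K,\theta]^i_j\,,
\]
where $\pounds$ is the Lie derivative along the shift, which is $O_2$. The commutator drops out of the $A_i$ terms. These terms contribute $-\frac12\hat a^{-3}\partial_T(\hat a^3\cG\sigma^j_i)+O_6$ to the coefficient of $\sqrt{\hat h}\,\theta^i_j$.

In the remaining terms, split each of $\alpha B_4$ and $B_5$ into its FLRW value and an $O_4$ remainder. In the variation a remainder is either multiplied by the curvature or differentiated twice in space, so it contributes $O_6$. The FLRW parts add up to $\frac12\cF\sqrt{\hat h}\,\cR$ and a total derivative. The trace-free equation is therefore
\be\label{tf}
\hat a^{-3}\partial_T\big(\hat a^3\cG\,\sigma^i_j\big)+\cF\,(\cR^i_j)^\TF=O_6\,,
\ee
with $\cG$ and $\cF$ evaluated on the FLRW background.

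In the present case
\be
f=T(1+2\mu+2\mu^2)+O_3\,,\qquad \psi=-\ln a(t)-4\mu+O_2\,,\qquad \zeta=\ln\hat a(T)+2(1+p)\mu-\mu^2+O_3\,.
\ee
Let $\Pi_{ij}=(x_ix_j/r^2-\delta_{ij}/3)/r^2$. The trace-free parts of $\partial_i\partial_j\mu$, $\partial_i\mu\,\partial_j\mu$, and $\partial_i\partial_j(\mu^2)$ are $3\mu\Pi_{ij}$, $\mu^2\Pi_{ij}$, and $8\mu^2\Pi_{ij}$. From Eq.~\eqref{K} and from $\cR_{ij}^\TF=(\partial_i\zeta\partial_j\zeta-\partial_i\partial_j\zeta)^\TF+O_6$ we find
\begin{align}
\sigma_{ij}&=2T\mu\,\big[3-2(p+3)\mu\big]\Pi_{ij}+O_5\,,\\
\cR_{ij}^\TF&=-2\mu\,\big[3(1+p)-2(p^2+2p+3)\mu\big]\Pi_{ij}+O_5\,.
\end{align}
To this order, raising an index multiplies these tensors by $a^{-2}(T)$ and $\hat a^{-2}(T)$, respectively, and by a common factor independent of $T$. Put $U=\hat a^{-1}\partial_T(\hat a^3\cG\,T/a^2)$. The orders $r^{-3}$ and $r^{-4}$ of Eq.~\eqref{tf} then give
\be
U=(1+p)\,\cF\,,\qquad (p+3)\,U=(p^2+2p+3)\,\cF\,.
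\ee
Together they imply $2p\,\cF=0$, a contradiction. We have proved the following statement.

\medskip
\noindent{\bf Result 1.} {\em Let the metric~\eqref{metric} and a scalar of the form~\eqref{asym} solve the vacuum equations of a theory~\eqref{action} at large $r$. If $\cG$, $\cF$, and $\Delta$ are non-zero on the FLRW background during a time interval, then $H$ and $m$ are constant in that interval. Hence, if $\cG\cF\neq0$, the scalar kinetic term on the FLRW background vanishes whenever $\dot H\neq0$ or $\dot m\neq0$.}

\subsection{Case 3: $\dot H=0$ and $W=0$}

The exception left by Result 1 is the Schwarzschild--de Sitter geometry. It is realized by stealth solutions of a known type~\cite{stealth}. For $H>0$, take $G_4=1/2$, $G_3=0$, and $G_2=-3H^2+(X-\frac12)^2$. In terms of the areal radius $\varrho=rB$, for which $N^2=1-2m/\varrho$, the scalar
\be
\phi=t+\int_\varrho^\infty\frac{2m\,d\varrho}{\varrho N\big(H\varrho+N\sqrt{H^2\varrho^2+2m/\varrho}\,\big)}
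\ee
has the form~\eqref{asym} and satisfies $X=1/2$. It gravitates as a cosmological constant, and it has $\cG=\cF=1$ and $\Delta=2$. The exception therefore cannot be removed.

\section{Inhomogeneous scalar fields in viable Horndeski gravity}\label{sec:4}

Result 1 concerns the theory at infinity. In the class~\eqref{viable} we can determine the sources exactly. The answer depends on whether the gravitational coupling varies.

\subsection{Case 1: $G_{4,\phi}\neq0$}

We allow for matter of the kind used in Ref.~\cite{MVCF}, namely a fluid with four-velocity $n^\mu$, bounded density and isotropic pressure, and a continuous radial heat flux that is $O(r^{-2})$. On the surface $\phi=T$, the trace-free part of the field equations contains neither $G_2$ nor $G_3$:
\be
G_{4,\phi}\,\sigma_{ij}=\alpha\big(\tfrac12T^{\rm(matter)}_{ij}-G_4G_{ij}\big)^\TF .
\ee
By Eq.~\eqref{Einstein}, every term in the bracket is either proportional to $h_{ij}$ or contains the pullback $-Nf_i$ of $n_\mu$. If $G_{4,\phi}(T)\neq0$, Eq.~\eqref{K} then gives
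\be\label{rigid}
f_{ij}=\Upsilon\,\delta_{ij}+f_{(i}Y_{j)}
\ee
for some function $\Upsilon$ and some locally bounded $Y_j$, with $|Y|\le C/r^2$ at large $r$. Norms and angles in this subsection are Euclidean.

Fix a point $x$ with $\partial f(x)\neq0$, and let $\xi$ be the unit vector along $\partial f(x)$. Choose a unit vector $\omega$ orthogonal to both $\xi$ and $x$. The half-line $x+\tau\omega$, $\tau\ge0$, has $r^2=|x|^2+\tau^2$. Contracting Eq.~\eqref{rigid} with $\xi^i\omega^j$ removes $\Upsilon$. Since $\partial f\to0$ at infinity, integration along the half-line yields
\be\label{ray}
|\partial f(x)|\le\int_0^\infty|Y|\,|\partial f|\,d\tau\,.
\ee
For large $r_1$, the supremum $M$ of $|\partial f|$ over $r\ge r_1$ thus obeys $M\le\pi CM/(2r_1)$. It follows that $M=0$, so $f=T$ outside a sphere.

Let $r_*\geq r_0$ be the smallest radius beyond which $\phi=T$ on the slice $t=T$, and suppose that $r_*>r_0$. Because $\dot\phi\neq0$, the level surface continues as a graph over a shell $r_*-\delta\le r\le r_*$, where $Y$ is bounded. The half-line in Eq.~\eqref{ray} leaves this shell within a length $\sqrt{2r_*\delta}$. The supremum of $|\partial f|$ on the shell then obeys $M\le C'\sqrt\delta\,M$, and it vanishes for small $\delta$. This contradicts the definition of $r_*$.

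Therefore $\phi=t$ on every slice with $G_{4,\phi}(t)\neq0$. The homogeneity assumed in Ref.~\cite{MVCF} is, in this case, a consequence of the field equations.

\subsection{Case 2: $G_{4,\phi}=0$}

We normalize the non-zero constant $G_4$ to $1/2$. Up to a divergence, $G_2-G_3\Box\phi$ equals $A_2+A_3K$, where
\be\label{dict}
G_3=-\alpha^2\Phi_{,\alpha}\,,\qquad A_3=-(\alpha\Phi)_{,\alpha}\,,\qquad G_2=A_2+\Phi_{,T}/\alpha\,,
\ee
and $\Phi(T,\alpha)$ is an auxiliary function. Any smooth pair $(A_2,A_3)$ thus defines a smooth pair $(G_2,G_3)$. In the frame $u^\mu$ the scalar has no anisotropic stress~\cite{PSV}. Its density, pressure, and energy flux are
\be\label{fluid}
\rho_\phi=-(\alpha A_2)_{,\alpha}-\alpha A_{3,\alpha}K\,,\qquad P_\phi=A_2-u(A_3)\,,\qquad q^\phi_i=D_iA_3\,,
\ee
where $D_i$ is the covariant derivative of $h_{ij}$.

These relations can be inverted by using $(\phi,\alpha)$ as coordinates, much as two scalars are used in Ref.~\cite{NOF}. For $\phi=\phi(t,r)$, write the adapted frame as
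\be\label{frame}
u=n\cosh\beta+s\sinh\beta\,,\qquad e=n\sinh\beta+s\cosh\beta\,.
\ee
Let $\cT_{\mu\nu}$ be a conserved, spherically symmetric tensor whose stress is isotropic in this frame. Call its pressure $P_\phi$ and its flux $q_\phi=-\cT_{\mu\nu}u^\mu e^\nu$. Assume that the level curves of $\phi$ are connected, that $q_\phi/\epsilon^2$ and $e(\alpha)/\epsilon^2$ are smooth, and that the latter never vanishes, even at $\epsilon=0$. Then
\be\label{rec}
A_{3,\alpha}=\frac{q_\phi}{e(\alpha)}\,,\qquad A_2=P_\phi+u(A_3)
\ee
define functions of $(T,\alpha)$ that are smooth up to the boundary of the range of the solution. We extend them smoothly beyond it.

By construction, the stress-energy tensor of this theory is $\cT_{\mu\nu}+\delta\rho\,u_\mu u_\nu$ for some $\delta\rho$. By the Noether identity, its divergence is the scalar field equation times $\nabla_\nu\phi$. The component along $e$ gives $\delta\rho\;e(\alpha)=0$, so $\delta\rho=0$. The component along $u$ then gives the scalar equation. Hence {\em the theory~\eqref{rec} has $\phi$ as a solution, with stress-energy tensor $\cT_{\mu\nu}$}. The theory is unique on the range of the solution, because the integration function in $A_3$ only adds a divergence to the Lagrangian.

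Let us now find all the possible scalars in vacuo, without assuming spherical symmetry. The field equations have the form $G_{\mu\nu}=P_\phi g_{\mu\nu}+V_{(\mu}\nabla_{\nu)}\phi$ for some $V_\mu$. Compare this with Eq.~\eqref{Einstein} on a non-zero vector orthogonal to both $n$ and $\nabla\phi$. This gives $P_\phi=E-3\kappa^2$, and so
\be
V_{(\mu}\nabla_{\nu)}\phi=n_{(\mu}\big(En+2qs\big)_{\nu)}\,.
\ee
The linear factors of a non-zero quadratic form are unique up to order and scale. Thus either $d\phi\propto dt$ or
\be\label{second}
d\phi\propto\dot\kappa\,dt+2\kappa_{,r}\,dr\,,\qquad\text{that is,}\qquad \tanh\beta=2q/E\,.
\ee
If $W\equiv0$ and $\dot H\neq0$, the two possibilities coincide and $\phi=t$. If $W\neq0$, they are distinct at every point, and by continuity one of them holds throughout $\cD$.

The second possibility was overlooked in Refs.~\cite{AFG,MVCF}. Pressure isotropy in the frame $n^\mu$ requires only $V_r\,\partial_r\phi=0$, and here it is $V_r$ that vanishes.

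At $\epsilon=0$ the one-form in Eq.~\eqref{second} is $\dot H\,dt+(2\dot m/a)\,d\epsilon$. For $\dot m\neq0$, it defines a scalar of the form~\eqref{asym} if and only if $\dot H\neq0$. That scalar is unique and has
\be
\phi_1=\frac{2\dot m}{a\dot H}\,,\qquad q_\phi=-q\,,\qquad e(\alpha)=\Big(\frac ma+\dot\phi_1\Big)\frac{\epsilon^2}a+O_3\,.
\ee
Since $q/\epsilon^2$ does not vanish at infinity, $A_{3,\alpha}$ can be finite only if $m/a+\dot\phi_1\neq0$. Conversely, when this holds, Eq.~\eqref{rec} applies near infinity with $\cT_{\mu\nu}=G_{\mu\nu}$. The two cases of this section are summarized as follows.

\medskip
\noindent{\bf Result 2.} {\em Consider solutions~\eqref{metric},~\eqref{asym} of a theory~\eqref{viable}.}
\begin{itemize}
\item[(a)] {\em If $G_{4,\phi}\neq0$ on a dense subset of $I$, then $\phi=t$ on $\cD$, both in vacuo and with the comoving fluid described above.}
\item[(b)] {\em In vacuo, if $G_4=1/2$, $m$ is constant, and $\dot H\neq0$, then $\phi=t$ on $\cD$.}
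\item[(c)] {\em In vacuo, if $G_4=1/2$ and $\dot m\neq0$, then either $\phi=t$ or $\phi$ obeys Eq.~\eqref{second}. A theory with the second solution exists near infinity if and only if}
\be\label{cond}
\dot H\neq0\qquad\text{and}\qquad \frac ma+\frac{d}{dt}\left(\frac{2\dot m}{a\dot H}\right)\neq0\,.
\ee
{\em It is then uniquely given, on the range of the solution, by Eq.~\eqref{rec}.}
\end{itemize}
The vacuum theories with $\phi=t$ are the extended cuscutons of Ref.~\cite{MVCF}.

\subsection{An explicit inhomogeneous solution}

Take $a=t$ and $m=m_0t$, with $t>0$ and $m_0\ge1/2$. Then $\kappa=1/(tN)$ and $s(N)=(1-N^2)^2/(4m)$. Equation~\eqref{second} integrates to
\be
\phi=tN^2\,,\qquad \sqrt{2X}=NZ(N)\,,\qquad Z(N)\equiv\left[1-\frac{(1-N^2)^4}{4m_0^2}\right]^{1/2}.
\ee
The function $NZ$ is positive and has positive derivative on $0<N\le1$, so it defines $N$ as a function of $X$. With $\cosh\beta=1/Z$ and $P_\phi=-N^2/\phi^2$, Eq.~\eqref{rec} gives
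\be
A_3=\frac2\phi\int_1^NZ(N')\,dN'\,,\qquad A_2=-\frac{N^2(2-Z^2)}{\phi^2}-\frac{NZ}{\phi}\,A_3\,.
\ee
As a check, the expansion of $u^\mu$ is
\be
K=\frac N\phi\left[\frac3Z-\frac{(1-Z^2)(Z-NZ')}{2Z^2}\right],
\ee
and Eq.~\eqref{fluid} returns $\rho_\phi=3N^2/\phi^2=3\kappa^2$, as it must.

This solution covers the entire exterior $r>m_0/2$. The combination $XG_{3,X}=Z/[\phi(Z+NZ')]$ depends on $X$, whereas it is a function of $\phi$ alone in all the theories of Refs.~\cite{AFG,MVCF}. The source is therefore not one of those extended cuscutons.

\section{Generalized McVittie with dust and a propagating scalar}\label{sec:5}

We now show that Result 1 fails in the presence of matter. Keep $G_4=1/2$ and let $I$ be compact. On a neighbourhood of $I$, assume that $\dot m$ vanishes either identically or nowhere, and that
\be\label{hyp}
\frac{d}{dt}\left(\frac{H-W}{m}\right)<0\,,\qquad\text{that is,}\qquad WS-\dot S>0\,.
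\ee
For constant mass this is just $\dot H<0$. We first construct a dust flow, then a scalar that supplies the rest of the Einstein tensor, and finally check the stability of the scalar. We work on a slightly enlarged interval $[t_1,t_2]$, so that $(t,\epsilon)$ ranges over a compact rectangle that includes spatial infinity.

\subsection{The dust}

Radial geodesics with four-velocity $v=n\cosh\chi+s\sinh\chi$ obey
\be\label{geo}
\frac{dr}{dt}=\frac NB\tanh\chi\,,\qquad \frac{d\chi}{dt}=-s(N)-N\kappa\tanh\chi\,.
\ee
At time $t_1$, launch a geodesic from each radius $r_1\geq r_0$ with rapidity $\chi_1=-(L/r_1)^2$, where $L$ is a constant. In the variables $(\epsilon,\chi/\epsilon^2)$ the system is smooth up to $\epsilon=0$. Moreover, $\chi/\epsilon^2$ stays negative, because its derivative would be $-s(N)/\epsilon^2<0$ at a zero.

There is no shell crossing if $L$ is large. To see this, vary $r_1$ and set $\Xi=\delta\chi/\delta r$. Equation~\eqref{geo} gives
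\be
\frac{d\Xi}{dt}=-c_0-c_1\Xi-c_2\Xi^2\,,\qquad c_0=O(r^{-2})\,,\qquad c_1=O(1)\,,\qquad c_2=\frac{N}{B\cosh^2\chi}\,.
\ee
Along each worldline, $r$ and $\chi$ change by amounts bounded independently of $L$ and $r_1$. Hence, for a constant $C$ independent of both,
\be
c_2\le\bar c\equiv\frac{C}{\cosh^2\chi_1}\,,\qquad |c_0|\le\frac{C|\chi_1|}{L^2}\,,\qquad |\Xi(t_1)|=\frac{2|\chi_1|^{3/2}}{L}\,.
\ee
Thus $\bar c\,\Xi$ obeys a Riccati equation with bounded coefficients, whose source and initial value tend to zero uniformly in $r_1$ as $L\to\infty$. For large $L$ it stays bounded on $[t_1,t_2]$. So does $d\ln\delta r/dt$, and $\delta r$ never vanishes. We fix such an $L$. The worldlines can leave the region only through $r=r_0$, so they fill it.

Let $\epsilon_1(t,\epsilon)=1/r_1$ label the worldlines; it is smooth, with $\partial_\epsilon\epsilon_1>0$. Mass conservation is solved by
\be\label{rhod}
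\rho_d=\eta^2e^{-2\gamma\epsilon_1}\left(\frac{\epsilon}{\epsilon_1}\right)^4\frac{\partial_\epsilon\epsilon_1}{B^3\cosh\chi}
\ee
for any constants $\eta$ and $\gamma$. This density is smooth and positive for $\eta\neq0$, and it equals $\eta^2/a^3$ at infinity. We will first choose $\gamma$ large, and then $\eta>0$ small.

\subsection{The scalar field and its Lagrangian}

The tensor $\cT_{\mu\nu}=G_{\mu\nu}-\rho_dv_\mu v_\nu$ is conserved. Its stress is isotropic in the frame~\eqref{frame} when
\be\label{iso}
E\sinh^2\beta-q\sinh2\beta=\rho_d\sinh^2(\chi-\beta)\,.
\ee
In that frame $P_\phi=E-3\kappa^2$ and
\be\label{rq}
\rho_\phi=3\kappa^2-\rho_d\,,\qquad q_\phi=q\cosh2\beta-\tfrac12E\sinh2\beta-\tfrac12\rho_d\sinh2(\chi-\beta)\,.
\ee

If $W\equiv0$, then $q=0$ and $E>0$, and we choose the root $\sqrt E\sinh\beta=\sqrt{\rho_d}\,\sinh(\chi-\beta)$. If $W\neq0$, then $q/\epsilon^2$ never vanishes, and we choose the root that is zero at $\eta=0$. In both cases the implicit function theorem shows that $\beta/\epsilon^2$ is smooth in $(t,\epsilon,\eta)$ for small $\eta$. The leading terms $\beta_0$ of $\beta$ and $Q$ of $q_\phi$ are
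\be\label{lead}
\begin{array}{llll}
W\equiv0:\quad & \beta_0=\sqrt{\rho_d/E}\,\sinh\chi\,,\quad & Q=-E\beta_0\,,\quad & j=1\,,\\[3pt]
W\neq0: & \beta_0=-\rho_d\sinh^2\chi/(2q)\,, \quad& Q=q\,, & j=2\,,
\end{array}
\ee
where $\beta_0\propto\eta^j$. In both cases $Q\beta_0=-\rho_d\sinh^2\chi/j$.

Define $\phi$ to be constant along the curves $dt/d\epsilon=-B\tanh\beta/(N\epsilon^2)$ and equal to $t$ at $\epsilon=0$. For small $\eta$ these curves cover $\cD$, and $(\phi,\alpha)$ is close to $(t,N)$ together with its derivatives. In particular, $e(\alpha)/\epsilon^2$ is close to $s(N)/\epsilon^2>0$. Equation~\eqref{rec} then produces a theory in which the metric~\eqref{metric}, this scalar, and the dust form an {\em exact} solution.

We normalize $A_3(T,1)=2W(T)$. The couplings and their derivatives, evaluated on the solution, are smooth in $(t,\epsilon,\eta)$. At $\eta=0$ they reduce to those of Ref.~\cite{AFG},
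\be\label{cusc}
A_3=\frac{2W}\alpha\,,\qquad A_2=-3\Big(S+\frac W\alpha\Big)^2-\frac{2\dot S}\alpha\,.
\ee

\subsection{Absence of gradient instabilities}

We follow the method of Refs.~\cite{DPSV,PSV}. The scalar equation is the conservation of energy for the fluid~\eqref{fluid}, in which $u(K)$ is eliminated with the Raychaudhuri and Einstein equations. Setting $b=\alpha A_{3,\alpha}$, it reads
\be\label{scalar}
-\Delta\,u(\alpha)+bK_{ij}K^{ij}+K\Big(\rho_\phi+A_2-\frac{A_{3,T}}\alpha-A_{3,\alpha T}\Big)+\frac b2\rho_\phi+\ldots=0\,.
\ee
The omitted terms depend only on $T$, $\alpha$, $D_i\alpha$, and the dust variables, and
\be\label{Delta}
\Delta=(\alpha A_2)_{,\alpha\alpha}+(\alpha A_3)_{,\alpha\alpha}K+\tfrac32\alpha A_{3,\alpha}^2
\ee
agrees with Eq.~\eqref{GFD}. Now $u(\alpha)=-\alpha^2u^\mu u^\nu\nabla_\mu\nabla_\nu\phi$ and $K_{ij}=-\alpha\nabla_i\nabla_j\phi$. The principal part of the linearized equation thus has time-time coefficient $\alpha^2\Delta$ and space-space coefficients $-\alpha\,{\cal C}^{ij}$, where
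\be
{\cal C}^{ij}=2bK^{ij}+\Big[\rho_\phi+A_2-\frac{A_{3,T}}\alpha-A_{3,\alpha T}-bK-\frac{b^2}2-(\alpha A_3)_{,\alpha\alpha}\,u(\alpha)\Big]h^{ij}\,.
\ee
Suppose that $\Delta>0$ and that ${\cal C}^{ij}$ is positive definite. Whatever the mixed coefficients are, the effective metric is then Lorentzian, with the same signature as for a canonical scalar, and the surfaces of constant $\phi$ are spacelike for it. This is the usual criterion for the absence of ghost and gradient instabilities~\cite{DPSV}.

At $\eta=0$ we have $K^{ij}=\kappa h^{ij}$ and $b=-2W/N$, and Eq.~\eqref{cusc} gives
\be
{\cal C}^{ij}=\frac{2(WS-\dot S)}{N}\,h^{ij}\,.
\ee
By Eq.~\eqref{hyp} and compactness, ${\cal C}^{ij}$ is positive definite for all small $\eta$.

\subsection{Absence of ghosts}

The coefficient $\Delta$ vanishes at $\eta=0$, so we must find the sign of its first correction. Differentiating the density in Eq.~\eqref{fluid} along $e$ gives the exact identity
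\be\label{identity}
\Delta\,e(\alpha)=-e(\rho_\phi)+Kq_\phi-\frac{\alpha\,q_\phi}{e(\alpha)}\Big[e(K)-\tfrac32q_\phi\Big]\,.
\ee
From Eqs.~\eqref{Einstein} and~\eqref{frame},
\be
2e(\kappa)=q\cosh\beta-E\sinh\beta\,,\qquad K=3\kappa\cosh\beta+e(\beta)+\sinh\beta\;\nabla_\mu s^\mu\,,
\ee
where $\nabla_\mu s^\mu=O_1$. Define $J=\rho_d\sinh\chi\cosh\chi$ and $K_1=s(\beta_0)+\beta_0\nabla_\mu s^\mu$. Then Eq.~\eqref{rq} gives $q_\phi=2e(\kappa)-J+O(\eta^3)$, while $K=3\kappa+K_1+O(\eta^{j+1})$ and $Q=O(\eta^{2-j})$. In Eq.~\eqref{identity} the terms $\kappa\,e(\kappa)$ cancel, and so does $e(\kappa)$ in the square bracket. What remains is
\be\label{Delta2}
\Delta=\frac1{s(N)}\left\{s(\rho_d)-3SJ+QK_1-\frac{NQ\,s(K_1)}{s(N)}\right\}+O(\eta^3)\,.
\ee
For fixed $\gamma$ the remainder is uniform up to $\epsilon=0$, because $\Delta$ is smooth on a compact set.

It remains to track the dependence on $\gamma$. Each of $s(N)$, $-\sinh\chi$, and $\vartheta\equiv-s(\epsilon_1)$ is $\epsilon^2$ times a smooth positive function independent of $\gamma$. Likewise, $\beta_0$ is $\eta^je^{-j\gamma\epsilon_1}\epsilon^2$ times a smooth non-vanishing function independent of $\gamma$. Since $s=-(\epsilon^2/B)\partial_\epsilon$, we have
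\be
s(\rho_d)=\rho_d\big[2\gamma\vartheta+O_2\big]\,,\qquad K_1=\beta_0\big[j\gamma\vartheta+O_1\big]\,,\qquad
s(K_1)=\beta_0\big[j^2\gamma^2\vartheta^2+\gamma\,O_3+O_2\big]\,,
\ee
with remainders independent of $\gamma$. Recall that $Q\beta_0=-\rho_d\sinh^2\chi/j$. The leading parts of the first and last terms of Eq.~\eqref{Delta2} are therefore both positive, and
\be
\frac{\Delta}{\rho_d}\ \ge\ C_1\big(\gamma+\gamma^2\epsilon^4\big)-C_2\big(1+\gamma\epsilon^3\big)+O(\eta)\,,
\ee
with positive constants $C_1$, $C_2$ independent of $\gamma$. Finally, $C_2\gamma\epsilon^3\le C_1\gamma^2\epsilon^4+C_2^2/(4C_1r_0^2)$. The right-hand side is thus positive everywhere if $\gamma$ is chosen large and then $\eta$ small. This completes the construction.

\medskip
\noindent{\bf Result 3.} {\em Suppose that, near a compact interval $I$, the functions $a$ and $m$ satisfy Eq.~\eqref{hyp} and $\dot m$ vanishes identically or nowhere. Let $r_0>\max_I m/(2a)$. Then there are smooth $G_2$ and $G_3$ such that the metric~\eqref{metric} is an exact solution on $\cD$ of the theory~\eqref{viable} with $G_4=1/2$, a scalar of the form~\eqref{asym}, and minimally coupled infalling dust. The dust density is positive and can be arbitrarily small. The scalar propagates, with no ghost or gradient instability, throughout $\cD$ and on the FLRW background.}

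\section{Discussion and Conclusions}\label{sec:6}

The link between McVittie geometries and cuscutons found in Refs.~\cite{Abdalla,AFG,MVCF} is due partly to the geometry and partly to the assumptions made there. The vanishing of the scalar kinetic term on the cosmological background is due to the geometry. In vacuo, and apart from Schwarzschild--de Sitter, it survives arbitrary $G_4(\phi,X)$ and $G_5(\phi,X)$, beyond-Horndeski terms, disformal transformations, and inhomogeneous scalars. Homogeneity itself is forced in the viable class when the gravitational coupling varies, but not when the coupling is constant and the mass varies. Even the vanishing of the kinetic term is lost once a little dust is allowed to fall toward the central object.

These statements have definite limits. Results 1 and 2 assume a timelike scalar gradient, couplings that are smooth at the cosmological values of $(\phi,X)$, and a smooth expansion in $1/r$. They do not address scalars with logarithmic or oscillating tails. In Result 3 the Lagrangian is reconstructed from the geometry and the dust flow, and it generally depends on the central mass. We do not claim that one such theory admits McVittie solutions of all masses. The region can extend arbitrarily close to the surface $r=m/(2a)$ but does not include it, and the time interval is finite. Stability is meant in the local, high-frequency sense. Since $\Delta=O(\eta^2)$, the scalar is superluminal, although its speed is finite.

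It remains open whether a subluminal scalar and a realistic matter fraction can support these geometries. The identity~\eqref{identity} holds for any dust density and gives the kinetic term directly from the solution, so it can be used to test such models.

\end{document}
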